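\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[An elementary approach to plus-pure thresholds of cusps]{An elementary approach to plus-pure thresholds\\ of cusp-like singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

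\begin{abstract}
Cai, Pande, Quinlan-Gallego, Schwede and Tucker found a numerical condition under which the plus-pure threshold of $p^a+x^b\in\Z_p\llb x\rrb$ equals the $F$-pure threshold of $y^a+x^b\in\F_p\llb y,x\rrb$. We give a short, self-contained proof of the strong form of their theorem. An argument with symmetric functions of Galois conjugates takes the place of blowups, inversion of adjunction and big Cohen--Macaulay algebras.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of a complex hypersurface are measured by its log canonical threshold. In characteristic $p>0$ this role is played by the $F$-pure threshold of Takagi and Watanabe \cite{TW}. For a nonzero nonunit $g_0$ of $R_0:=\F_p\llb y,x\rrb$, it is given by
\[
\fpt(g_0)=\sup\{\,n/q \mid n\ge 1,\ q \text{ a power of } p,\ g_0^n\notin (y^q,x^q)\,\};
\]
see \cite{MTW}. The counterpart in mixed characteristic is the \emph{plus-pure threshold} of Cai, Pande, Quinlan-Gallego, Schwede and Tucker \cite{CPQST}. Let $R:=\Z_p\llb x\rrb$, let $K$ be its fraction field, and let $R^+$ be the integral closure of $R$ in an algebraic closure $\overline K$. For a nonzero nonunit $g\in R$, one sets
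\[
\ppt(g):=\sup\{\,t\in\Q_{>0}\mid \text{the $R$-linear map } R\to R^+,\ 1\mapsto g^t, \text{ splits}\,\}.
\]

The two thresholds need not agree on equations that look alike. For odd $p$, Benozzo et al.\ show that $\ppt(p^p+x^p)>\fpt(y^p+x^p)$ \cite[Theorem E]{BJPRSS}. See \cite{Yam} for computations with diagonal hypersurfaces in more variables, and \cite{CFMSSTW} for a general theory of thresholds in mixed characteristic. For many cusps, however, the thresholds do agree. Our purpose is to give an elementary proof of this result.

\begin{mainthm}[{\cite[Main Theorem and Corollary 3.2]{CPQST}}]
Let $a,b\ge2$ be integers, and put $f:=p^a+x^b\in R$ and $f_0:=y^a+x^b\in R_0$. Suppose that $\fpt(f_0)=n/q$, where $n\in\Z$ and $q=p^e$ with $e\ge1$. If
\begin{equation}\label{eq-simple}
\frac nq\ \ge\ \frac1a+\frac1b-\frac1{aq},
\end{equation}
then $\ppt(f)=\fpt(f_0)$. More generally, this equality holds if some integer $c\ge a-\lfloor a/p\rfloor$ satisfies
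\begin{equation}\label{eq-strong}
cn\ >\ \Big(\Big\lceil\frac{cq}a\Big\rceil-1\Big)+\Big(\Big\lceil\frac{cq}b\Big\rceil-1\Big).
\end{equation}
\end{mainthm}

Condition \eqref{eq-strong} is that of \cite[Corollary 3.2]{CPQST} with denominators cleared. The further assumption $\fpt(f_0)\neq\frac1a+\frac1b$ made there guarantees that $q$ exists, and is not otherwise needed.

The difficult half of the theorem is the inequality $\fpt(f_0)\le\ppt(f)$. The proof in \cite[Lemmas 2.6 and 2.8, Proposition 2.9]{CPQST} constructs a weighted blowup, computes the different on its exceptional curve, and compares $F$-regularity along a finite cover. It then applies inversion of adjunction for perfectoid big Cohen--Macaulay algebras \cite{MSTWW}, together with Bhatt's theorem that the $p$-adic completion of $R^+$ is Cohen--Macaulay \cite{Bha}. The same route is followed in \cite[Section 2.2]{BJPRSS}, and we are not aware of another in the literature.

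We instead pass to characteristic $p$ by taking initial forms in an equation $f^t=pu+xv$, with $u,v\in R^+$. The one obstacle is that the initial forms of $pu$ and $xv$ might cancel. Lemma \ref{lem-key} rules this out for $t<\frac1a+\frac1b$, by a degree count on the symmetric functions of the conjugates of $u$ and $v$. This lemma is the new step, and it gives the lower bound for every nonzero nonunit of $R$ (Proposition \ref{prop-lower}).

For the opposite inequality we keep the factorization and the monic equation of \cite[Lemma 2.4, Theorem 3.1]{CPQST}. We shorten that argument by extracting a single $q$-th root, so that neither induction on $e$ nor base-$p$ expansions are required. The whole proof relies only on textbook commutative algebra; the citations below are for credit.

\section{Preliminaries}

Throughout, $q$ denotes a power of $p$ and $P:=\F_p[y,x]$. A polynomial lies in $(y^q,x^q)$, whether in $P$ or in $R_0$, exactly when it has no term $y^ix^j$ with $i,j<q$. Rational powers of an element of $R^+$ are well defined up to roots of unity, and the choice does not affect membership in ideals.

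\subsection{Plus-pure thresholds}

The following criterion is a case of \cite[Lemma 2.2]{CPQST}. Since $\dim R=2$, it has a classical proof.

\begin{lemma}\label{lem-split}
For $z\in R^+$, the map $R\to R^+$, $1\mapsto z$, splits if and only if $z\notin(p,x)R^+$.
\end{lemma}

\begin{proof}
An $R$-linear map $R^+\to R$ sends $(p,x)R^+$ into $(p,x)$, so the condition is necessary. Suppose it holds, and write $R^+$ as the directed union of the normalizations $S$ of $R$ in finite extensions of $K(z)$. Each $S$ is finite over $R$ and normal of dimension two, hence Cohen--Macaulay, hence $R$-free. By Nakayama's lemma, $z$ is part of a basis of $S$. Thus, for the injective hull $E$ of the residue field of $R$, the map $E\to E\otimes_RR^+$, $m\mapsto m\otimes z$, is injective. Applying $\Hom_R(-,E)$ and using $\Hom_R(E,E)=R$, we find that evaluation at $z$ maps $\Hom_R(R^+,R)$ onto $R$.
\end{proof}

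\subsection{Ideal containments}

We need one containment in each characteristic. The first is a case of Hochster's theorem on contracted ideals \cite{Hoc}, which we prove by the usual tight closure argument \cite{HH}.

\begin{lemma}\label{lem-contract}
If $P\subseteq P'$ is a module-finite extension of domains, then $(y^q,x^q)P'\cap P=(y^q,x^q)$.
\end{lemma}

\begin{proof}
Clearing denominators in a linear retraction of the fraction fields gives a $P$-linear map $\varphi\colon P'\to P$ with $\delta:=\varphi(1)\ne0$. Let $r\in(y^q,x^q)P'\cap P$, and let $Q$ be a power of $p$ larger than every exponent occurring in $\delta$. Then $\delta r^Q=\varphi(r^Q)\in(y^{qQ},x^{qQ})$. All exponents in $r^Q$ are multiples of $Q$, so no terms cancel in the product $\delta r^Q$. A term of $r$ with both exponents less than $q$ would therefore give a term of $\delta r^Q$ with both exponents less than $qQ$, which is impossible.
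\end{proof}

The second is a case of \cite[Lemma 2.4(i)]{CPQST}.

\begin{lemma}\label{lem-root}
Let $\pi:=p^{\epsilon/q}$, where $\epsilon$ is rational and $0<\epsilon\le\frac p{p-1}$. For every $\eta\in R^+$, the element $\pi^q+\eta^q$ has a $q$-th root in $(\pi,\eta)R^+$.
\end{lemma}

\begin{proof}
The equation $(\pi s+\eta)^q=\pi^q+\eta^q$ is equivalent to the monic equation
\[
s^q+\sum_{k=1}^{q-1}\binom qk\pi^{k-q}\eta^{q-k}s^k=1,
\]
so it suffices to check that $\pi^{q-k}=p^{\epsilon(1-k/q)}$ divides $\binom qk=\frac qk\binom{q-1}{k-1}$ in $R^+$ for $0<k<q$. If $k\ge q/p$, then $\epsilon(1-k/q)\le1$ and $p\mid\binom qk$. If $k<q/p$, then $\epsilon(1-k/q)\le2$ and $p^2\mid\binom qk$.
\end{proof}

\subsection{Initial forms}

Fix rational weights $\alpha,\beta>0$, and filter $R$ by the function
\[
w\Big(\sum_j c_jx^j\Big):=\min_j\,\{\alpha\ord_p(c_j)+\beta j\}\qquad(c_j\in\Z_p).
\]
The graded piece of degree $\lambda$ has as an $\F_p$-basis the classes of the monomials $p^ix^j$ with $i\alpha+j\beta=\lambda$. The associated graded ring is therefore $P=\F_p[y,x]$, where $y$ is the class of $p$, $\deg y=\alpha$ and $\deg x=\beta$. As $P$ is a domain, $w$ is a valuation. Choose an extension of $w$ to $\overline K$, and put
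\[
G:=\bigoplus_{\lambda\in\Q}\ \{z\in\overline K\mid w(z)\ge\lambda\}\big/\{z\in\overline K\mid w(z)>\lambda\}.
\]
This is a domain containing $P$; in particular it has characteristic $p$. When $w(z)\ge\lambda$, we write $[z]_\lambda$ for the class of $z$ in degree $\lambda$. This class is additive in $z$, satisfies $[z]_\lambda[z']_\mu=[zz']_{\lambda+\mu}$, and lies in $P$ if $z\in R$. The \emph{initial form} of $z\ne0$ is $\ini(z):=[z]_{w(z)}$.

\begin{lemma}\label{lem-key}
Suppose that $z\in(p,x)R^+$ satisfies $z^q\in R$ and $w(z)<\alpha+\beta$. Then $\ini(z)=yU+xV$ for some $U,V\in G$ that are integral over $P$.
\end{lemma}

\begin{proof}
Write $z=pu+xv$ with $u,v\in R^+$. Applying the $K$-embeddings of $K(u,v)$ into $\overline K$, the first being the inclusion, we get equations $z_i=pu_i+xv_i$ in $R^+$ for $i=1,\dots,d$. Since $z_i^q=z^q$, we have $w(z_i)=w(z)$. Set
\[
h:=\min_i\,\min\{w(pu_i),\,w(xv_i)\},\qquad U_i:=[u_i]_{h-\alpha},\qquad V_i:=[v_i]_{h-\beta}.
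\]
Then $h\le w(z)$, the elements $U_1,\dots,U_d,V_1,\dots,V_d$ are not all zero, and
\begin{equation}\label{eq-initial}
yU_i+xV_i=[z_i]_h\qquad\text{for all } i.
\end{equation}

For $1\le k\le d$, let $e_k$ be the $k$-th elementary symmetric polynomial. As $e_k(u_1,\dots,u_d)\in R^+\cap K=R$, we have
\[
A_k:=e_k(U_1,\dots,U_d)=[e_k(u_1,\dots,u_d)]_{k(h-\alpha)}\in P,
\]
and likewise $B_k:=e_k(V_1,\dots,V_d)\in P$. Hence all the $U_i$ and $V_i$ are integral over $P$. If $h=w(z)$, then \eqref{eq-initial} with $i=1$ proves the lemma.

Suppose instead that $h<w(z)$. Then \eqref{eq-initial} reads $yU_i=-xV_i$ for all $i$, and so
\[
y^kA_k=(-x)^kB_k\qquad\text{in } P.
\]
This polynomial is divisible by $y^kx^k$ and is homogeneous of degree $kh<k(\alpha+\beta)$, so it is zero. Thus every $A_k$ and $B_k$ vanishes, that is, $\prod_i(T-U_i)=\prod_i(T-V_i)=T^d$ in $G[T]$. Since $G$ is a domain, all the $U_i$ and $V_i$ are zero, a contradiction.
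\end{proof}

\begin{remark}
Proving integrality of initial forms through symmetric functions of conjugates is a familiar device in valuation theory; see for instance \cite{Cut}. The point here is that the same functions force $h=w(z)$. Such control of the coefficients $u,v$ is in the spirit of the intersection theorem of Huneke and Itoh \cite{Hun,Ito} and of Lipman's vanishing theorem for surfaces \cite{Lip}, although we use neither.
\end{remark}

\begin{proposition}\label{prop-lower}
Let $g\in R$ be a nonzero nonunit, and let $g_0:=\ini(g)\in P$. Then $\fpt(g_0)\le\ppt(g)$.
\end{proposition}

\begin{proof}
Suppose that $g_0^n\notin(y^q,x^q)$, and choose $z\in R^+$ with $z^q=g^n$. By Lemma \ref{lem-split}, it is enough to show that $z\notin(p,x)R^+$. The polynomial $g_0^n$ is homogeneous of degree $q\,w(z)$ and has a term $y^ix^j$ with $i,j<q$, so $w(z)<\alpha+\beta$. If $z$ were in $(p,x)R^+$, Lemma \ref{lem-key} would give
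\[
g_0^n=\ini(z)^q=y^qU^q+x^qV^q
\]
in the domain $P[U,V]$, which is module-finite over $P$. This contradicts Lemma \ref{lem-contract}.
\end{proof}

\section{Cusp-like singularities}

We now return to $f=p^a+x^b$ and $f_0=y^a+x^b$, and begin with the upper bound.

\begin{theorem}[{cf.\ \cite[Theorem 3.1]{CPQST}}]\label{thm-upper}
If the integers $n\ge1$ and $c\ge a-\lfloor a/p\rfloor$ satisfy \eqref{eq-strong}, then $f^{n/q}\in(p,x)R^+$, and so $\ppt(f)\le n/q$.
\end{theorem}

\begin{proof}
Choose $\pi,\xi\in R^+$ with $\pi^{cq}=p^a$ and $\xi^{cq}=x^b$. In $R^+[T]$ we may factor $T^c+x^b=\prod_{k=1}^c(T+\eta_k^q)$, where each $\eta_k$ is $\xi$ times a root of unity. Setting $T=\pi^q$ gives $f=\prod_k(\pi^q+\eta_k^q)$. The assumption on $c$ implies $a/c\le p/(p-1)$, so by Lemma \ref{lem-root} each factor has a $q$-th root in $(\pi,\xi)R^+$. By \eqref{eq-strong} and the pigeonhole principle,
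\[
f^{n/q}\in(\pi,\xi)^{cn}R^+\subseteq\big(\pi^{\lceil cq/a\rceil},\,\xi^{\lceil cq/b\rceil}\big)R^+\subseteq(p,x)R^+.
\]
Hence $f^t\in(p,x)R^+$ for every rational $t\ge n/q$, and Lemma \ref{lem-split} gives $\ppt(f)\le n/q$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For the weights $\alpha=1/a$ and $\beta=1/b$ we have $\ini(f)=f_0$, so $\fpt(f_0)\le\ppt(f)$ by Proposition \ref{prop-lower}. Under \eqref{eq-strong}, Theorem \ref{thm-upper} gives $\ppt(f)\le n/q=\fpt(f_0)$. Finally, \eqref{eq-simple} says that the integer $an-q+1$ is at least $aq/b$. It is then at least $\lceil aq/b\rceil$, which is \eqref{eq-strong} for $c=a$.
\end{proof}

\begin{remark}\label{rem-bounds}
For any $q$, the integer $n=\lceil q/a+q/b\rceil$ satisfies \eqref{eq-simple}, so Theorem \ref{thm-upper} applies with $c=a$. Letting $q$ grow, we also recover the bounds $\fpt(f_0)\le\ppt(f)\le\frac1a+\frac1b$ of \cite[Proposition 2.9]{CPQST} for all $a,b\ge2$ and all $p$.
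\end{remark}

\begin{example}
Let $f$ be $p^2+x^3$ or $p^3+x^2$, with $p\ge5$. By \cite[Example 4.3]{MTW}, $\fpt(f_0)$ is $\frac56$ for $p\equiv1\pmod 6$ and $\frac56-\frac1{6p}$ for $p\equiv5\pmod 6$. We get $\ppt(f)=\fpt(f_0)$ from Remark \ref{rem-bounds} in the first case, and from the Main Theorem with $q=p$ in the second.
\end{example}

\section{A further question}

Dimension two enters the lower bound twice: normal finite extensions of $R$ are free, and the relation $yU_i=-xV_i$ has only two terms, so that it passes to symmetric functions. We do not know a substitute for the second fact in more variables.

\begin{question}
Does an analog of Lemma \ref{lem-key} hold for the maximal ideal of $\Z_p\llb x_1,\dots,x_m\rrb$, and can it be proved without big Cohen--Macaulay algebras?
\end{question}

\end{document}
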